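# Minimax tests for quasi-concavity of nonparametric multiple regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-concave functions do not form a convex set, so the usual theory of shape tests does not apply to them. This paper determines, up to logarithmic factors, the minimax $L_2$ separation rate for testing quasi-concavity of an $s$-Hölder function of $d$ variables in Gaussian white noise, for every $s>0$ and $d\ge2$. The rate has four regimes in $s$. For $1\le s<2$ it equals $n^{-2s/((d+3)s+2)}$, which is polynomially slower than the rate for concavity. For $s\le1$ it is attained with no smoothness under the null. We also construct a local midpoint test that is valid in finite samples without smoothness, runs in polynomial time, and is adaptively optimal in supremum distance for $s\le2$, up to a logarithm. Finally, for $d\ge3$ we exhibit a single polynomial alternative, at distance of order at least $n^{-14/(d+26)}\gg n^{-1/2}$ from the null, that no test can reliably detect.

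## 1. Introduction

This paper studies how to test whether a regression function of several covariates is quasi-concave, that is, whether all its upper level sets are convex. In economics this restriction expresses convex preferences and convex input requirement sets. Unlike concavity, it allows increasing returns to scale and is preserved by increasing transformations. Estimators that impose it are available [6, 17], and one would like to check it before using them.

We work in the white noise form of the multiple regression model,
$$Y(dz)=f(z)\,dz+n^{-1/2}W(dz),\qquad z\in\Omega:=[-1,1]^d,\quad d\ge2, \tag{1}$$
where $W$ is standard Gaussian white noise. The hypothesis is
$$H_0:\ f\text{ is quasi-concave on }\Omega .$$
Equivalently, for all $z_1,\dots,z_{d+1}\in\Omega$ and nonnegative weights $a_i$ summing to one,
$$f(a_1z_1+\dots+a_{d+1}z_{d+1})\ \ge\ \min_i f(z_i). \tag{2}$$

Song, Chen and Kato [19], building on [1], developed local simplex tests for concavity whose size is controlled without smoothness of $f$. They left open whether such tests exist for quasi-concavity, where no least favourable configuration is apparent. They also noted that for $d\ge2$ the minimax separation rate was unknown even for concavity. We address both questions.

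### 1.1 Local midpoint statistics

A local average of a concave function is concave, so the defining inequality can be checked on smoothed data. This fails for (2), because an average of translates of a quasi-concave function need not be quasi-concave.

Our remedy is to compare local estimates at two points and their midpoint only when the data near each of the three points agree with an affine function at all finer scales. Under $H_0$, such agreement forces the estimates to satisfy (2) up to their noise level, however rough $f$ is. Under a smooth alternative, the agreement holds automatically at the relevant bandwidth.

### 1.2 Our contributions

**Statistical contributions.** Theorem 2.1 gives the minimax $L_2$ exponent for all $s$ and $d$ when both hypotheses lie in a Hölder ball, as in [14, 19]. For $s\le1$ it also covers the null of all bounded quasi-concave functions. A by-product is the rate for concavity when $s<2$ (Corollary 2.3). Theorem 4.1 shows that smoothness under the null cannot always be dropped for free: for $d\ge3$ and large $s$, dropping it costs a power of $n$.

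**Methodological contributions.** The local midpoint test (Theorem 3.2) has finite-sample size control without smoothness. It needs no choice of bandwidth and reduces to polynomially many linear programs.

**Technical contributions.** We prove entropy bounds for quasi-concave functions that are smooth or close to smooth (Proposition 2.4), and a midpoint inequality that survives local averaging (Lemma 3.1). We also represent a polynomial that is not quasi-concave as the exact mean of a quasi-concave random field with short-range dependence (Appendix D).

### 1.3 Related work

Optimality theory for shape tests has concentrated on convex null sets, mostly with one covariate [3, 9, 14]; see [4] for general convex sets. The projection framework of Fang and Seo [10] allows several covariates, but it requires a convex cone and explicitly excludes quasi-concavity. Komarova and Hidalgo [15] treat quasi-convexity in one covariate, where it is a unimodality constraint. If $f$ is smooth under the null, plugging in an unconstrained estimator gives the rate $n^{-s/(2s+d)}$, so our upper bound for $s\ge2$ is elementary. We know of no earlier minimax theory for testing quasi-concavity with $d\ge2$.

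Several of our tools are borrowed. The lower bounds use moment matching [4, 14, 16] and Ingster's second moment method [13]. Estimating under the null and then applying a chi-square test is a known strategy; see [2]. Multiscale constraints on residuals come from [7, 9]. Describing convex sets from points of an exterior sphere is due to Dudley [8] and Bronshtein [5]. The representation of a quasi-concave function through monotone univariate functions is classical; see [18] for a recent use. Lemma 3.1 adapts the level-set proof of the one-dimensional Prékopa–Leindler inequality [11].

### 1.4 Organization of the paper

Section 2 gives the minimax rates. Section 3 introduces the local midpoint test. Section 4 presents the impossibility result and discusses what remains open. Proofs are in the Appendix.

### 1.5 Notation

We write $|A|$ for Lebesgue measure, $|v|$ for the Euclidean norm, $\#$ for cardinality, $B(z,r)$ for a closed ball, and $B_r:=B(0,r)$. Let $\mathcal V:=[-1/2,1/2]^d$.

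Fix $L>0$. With $k=\lceil s\rceil-1$, the class $\mathcal S_s$ consists of functions on $\Omega$ whose partial derivatives of order at most $k$ are bounded by $L$, and whose derivatives of order $k$ are $(s-k)$-Hölder with constant $L$. The class $\mathcal Q$ consists of all quasi-concave functions on $\Omega$ bounded by $L$.

Let $\Phi_2(f)$ be the $L_2(\Omega)$ distance from $f$ to the quasi-concave functions. Let $\Phi_{p,\mathcal V}(f)$ be the $L_p(\mathcal V)$ distance to the functions that are quasi-concave on $\mathcal V$. Thus $\Phi_2\ge\Phi_{2,\mathcal V}$.

Positive constants $c,C$ may change from line to line and depend only on $d,s,L$ and the error levels. We write $a_n\approx b_n$ if $(\log n)^{-C}\le a_n/b_n\le(\log n)^C$ for large $n$.

## 2. Minimax separation rates

For a class $\mathcal G$ of quasi-concave functions, let $\mathcal R_n(\mathcal G,s)$ be the infimum of those $\rho>0$ for which some possibly randomized test $\phi$ satisfies
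$$\sup_{g\in\mathcal G}\mathbb E_g\phi+\sup_{f\in\mathcal S_s:\ \Phi_2(f)\ge\rho}\mathbb E_f(1-\phi)\le\tfrac14 .$$

### 2.1 Main result

Define
$$\gamma=\gamma(s,d):=\begin{cases}\dfrac{s}{2s+d}, & s\ge2,\\[2mm] \dfrac{2s}{(d+3)s+2}, & 1\le s\le2,\\[2mm] \min\left\{\dfrac{2}{d+5},\ \dfrac{s+1}{4s+d+1},\ \dfrac{2s}{4s+d}\right\}, & 0<s\le1.\end{cases}$$

**Theorem 2.1.** *For every $d\ge2$ and $s>0$,*
$$\mathcal R_n(\mathcal Q\cap\mathcal S_s,\,s)\approx n^{-\gamma}.$$
*If $s\le1$, then also $\mathcal R_n(\mathcal Q,s)\approx n^{-\gamma}$. The lower bounds remain true with $\Phi_{2,\mathcal V}$ in place of $\Phi_2$.*

*Proof.* The upper bounds follow from Propositions 2.4 and 2.5 below, with $\epsilon=n^{-\gamma}(\log n)^C$. The lower bounds are proved in Appendix B.2. ∎

**Remark 2.2.** Consider a function with nonvanishing gradient and curved level sets. A perturbation of height $\epsilon$ keeps the level sets convex if it has width $\sqrt\epsilon$ along them. Across the level sets it need only preserve monotonicity and smoothness, so for $1\le s\le2$ it can have width $\epsilon^{1/s}$. This anisotropy produces the middle regime.

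For $s\le1$, the first term in $\gamma$ comes from Lipschitz perturbations and matters for $d\le3$. The second comes from thin steep layers and matters for $d\ge4$. The third is the signal detection exponent.

The same arguments give the rate for concavity in the range $s<2$ left open in [19].

**Corollary 2.3 (Concavity).** *Let $s<2$, and replace "quasi-concave" by "concave" in the definitions of $\mathcal Q$ and $\Phi_2$. With or without smoothness under the null, the separation rate is $\approx\max\{n^{-2/(d+4)},\,n^{-2s/(4s+d)}\}$.*

*Proof.* See Appendix B.3. ∎

For Lipschitz alternatives, concavity can therefore be tested at rate $n^{-2/(d+4)}$ and quasi-concavity at rate $n^{-2/(d+5)}$. The plug-in bound is only $n^{-1/(d+2)}$.

### 2.2 Approximation of the null

Put $\nu:=1/\gamma-2$. In the three cases above, $\nu$ equals
$$\frac ds,\qquad \frac1s+\frac{d-1}2,\qquad \max\Big\{\frac{d+1}2,\ \frac{2s+d-1}{s+1},\ \frac d{2s}\Big\}.$$
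In particular $\nu\ge d/(2s)$. Let $r(g):=\inf_{f\in\mathcal S_s}\|g-f\|_2$.

**Proposition 2.4.** *Let $\mathcal G=\mathcal Q$ if $s\le1$, and $\mathcal G=\mathcal Q\cap\mathcal S_s$ if $s>1$. For all small $\epsilon$ there is a finite $\mathcal N\subset\mathcal G$ with $\log\#\mathcal N\le\epsilon^{-\nu}\log^C(1/\epsilon)$ such that*
$$\min_{g'\in\mathcal N}\|g-g'\|_2\le\epsilon+r(g)/100\qquad\text{for all }g\in\mathcal G. \tag{3}$$

*Proof.* See Appendix A. ∎

The second term in (3) is what accommodates rough nulls. Such a null may be hard to estimate, but it can be estimated to within a small fraction of its distance from the smooth alternatives. This is enough for testing.

**Proposition 2.5.** *Let $\epsilon=\epsilon_n\to0$ with $n\epsilon^{2+d/(2s)}\ge1$. Suppose that $\mathcal G,\mathcal N\subset L_2(\Omega)$ satisfy (3) and $\log\#\mathcal N\le n\epsilon^2$. Then, for large $n$, some test distinguishes $\mathcal G$ from*
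$$\{f\in\mathcal S_s:\ \min_{g'\in\mathcal N}\|f-g'\|_2\ge C\epsilon\}$$
*with sum of maximal error probabilities at most $1/4$.*

*Proof.* See Appendix B.1. ∎

## 3. Local midpoint tests: statistical guarantees

### 3.1 Test statistics

Fix $\alpha\in(0,1)$. Let $G_n:=n^{-4}\mathbb Z^d\cap\Omega$, and let $\mathcal A_n$ be the family of convex hulls of at most $2^d$ points of $G_n$. Set
$$\tau:=\{2\log(2\#\mathcal A_n/\alpha)/n\}^{1/2}.$$

For $z\in\mathcal V$ and $h\le1/4$, say that an affine function $\ell$ *fits at $(z,h)$* if $|\ell|\le n$ on $\Omega$ and
$$\Big|Y(A)-\int_A\ell\Big|\le2\tau|A|^{1/2}\qquad\text{for all }A\in\mathcal A_n\text{ with }A\subset B(z,2h).$$
If a fit exists, let $\hat f_h(z)$ be the largest value of $\ell(z)$ among fits. Otherwise $\hat f_h(z)$ is undefined. Let
$$T_n:=\max\ \frac{h^{d/2}}{\tau}\Big[\min\{\hat f_h(z_1),\hat f_h(z_2)\}-\hat f_h\Big(\frac{z_1+z_2}2\Big)\Big].$$
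The maximum runs over $z_1,z_2\in G_n\cap\mathcal V$ and dyadic $h\in[1/n,1/4]$ for which all three values are defined, with $\max\emptyset=0$. We reject $H_0$ if
$$T_n>5C_*, \tag{4}$$
where $C_*$ is the constant in the following lemma.

**Lemma 3.1 (Midpoint inequality).** *There is a constant $C_*=C_*(d)>0$ with the following property. Let $g_0,g_1,g_2$ be bounded quasi-concave functions on $B_1$ such that*
$$g_0\big((v+v')/2\big)\ge\min\{g_1(v),g_2(v')\}\qquad\text{for all }v,v'\in B_1. \tag{5}$$
*Let $\ell_0,\ell_1,\ell_2$ be affine functions such that*
$$\Big|\int_A(g_i-\ell_i)\Big|\le|A|^{1/2}\qquad\text{for each $i$ and every parallelepiped }A\subset B_1. \tag{6}$$
*Then $\ell_0(0)\ge\min\{\ell_1(0),\ell_2(0)\}-C_*$.*

*Proof.* See Appendix C.1. ∎

The point is that $C_*$ does not depend on the slopes. Pointwise, (6) controls $g_i-\ell_i$ only to order $|\nabla\ell_i|^{1/3}$. The proof shows that these fluctuations cancel when integrated over levels.

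### 3.2 Size validity and power

**Theorem 3.2.** *Let $\rho_n(s):=(\log n/n)^{s/(2s+d)}$.*

1. *(Size.) If $n\ge n_0(d)$, the test (4) rejects with probability at most $\alpha$ under every quasi-concave $f$ with $\|f\|_\infty\le n$.*
2. *(Power.) For every $s\in(0,2]$ and large $n$, it rejects with probability at least $1-\alpha$ under every $f\in\mathcal S_s$ with $\Phi_{\infty,\mathcal V}(f)\ge C\rho_n(s)\log n$.*
3. *(Optimality.) For large $n$, every test of $f=0$ against $\{f\in\mathcal S_s:\Phi_{\infty,\mathcal V}(f)\ge c\rho_n(s)\}$ has sum of maximal error probabilities at least $1/2$.*

*Proof.* See Appendix C.2. ∎

The test uses neither $s$ nor $L$. Since $\Phi_{2,\mathcal V}\le\Phi_{\infty,\mathcal V}$, Theorem 2.1 shows that at $s=2$ it is also optimal in $L_2(\mathcal V)$, up to logarithms.

**Remark 3.3 (Computation).** Each $\hat f_h(z)$ is the value of a linear program in $d+1$ variables, so the cost is polynomial in $n$ for fixed $d$. Neither the degree of this polynomial nor $C_*$ has been optimized for practical use.

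**Remark 3.4 (Random design).** Parts 1 and 2 use the data only through the event
$$\mathcal E:=\Big\{\Big|Y(A)-\int_Af\Big|\le\tau|A|^{1/2}\text{ for all }A\in\mathcal A_n\Big\}.$$
They therefore extend to i.i.d. pairs $(V_i,Y_i)$ with $\mathbb E[Y_i\mid V_i]=f(V_i)$, $|Y_i|\le C_0$, and known design density $p\ge1/C_0$ on $\Omega$. Put $x=\log(2\#\mathcal A_n/\alpha)$. Define $Y(A)=n^{-1}\sum_iY_i1\{V_i\in A\}/p(V_i)$ if $|A|\ge x/n$, and $Y(A)=0$ otherwise. Bernstein's inequality gives $\mathbb P(\mathcal E)\ge1-\alpha$ with $\tau=C(x/n)^{1/2}$, where $C\ge1$ depends only on $C_0$.

## 4. A limit to the power of every test

For a closed convex null, such as concavity, a known alternative $f$ at distance $\rho$ is detected as soon as $\sqrt n\rho\to\infty$. The projection of $f$ onto the null is least favourable. For quasi-concavity both statements fail.

**Theorem 4.1.** *Let $d\ge3$ and $s>0$. For large $n$ there is a polynomial $f_n\in\mathcal S_s$ of degree six such that*
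$$\Phi_{2,\mathcal V}(f_n)\ge c\,n^{-14/(d+26)},$$
*and every test $\phi$ satisfies*
$$\sup_{g\in\mathcal Q\cap\mathcal S_3}\mathbb E_g\phi+\mathbb E_{f_n}(1-\phi)\ge\tfrac12 .$$
*Consequently, if $s>14d/(d-2)$, then $\mathcal R_n(\mathcal Q,s)$ exceeds $n^{-s/(2s+d)}$ by a positive power of $n$.*

*Proof.* See Appendix D. ∎

### 4.1 Discussion

Since $14/(d+26)<1/2$, each individual null function can be distinguished from $f_n$ with error tending to zero. A mixture of null functions cannot. Thus the difficulty noted in [19] is intrinsic: no single configuration is least favourable, even asymptotically.

Without smoothness under the null, we have determined the $L_2$ exponent for $s\le1$, the $L_2(\mathcal V)$ exponent for $s=2$, and the $L_\infty(\mathcal V)$ exponent for all $s\le2$. We have not determined $\mathcal R_n(\mathcal Q,s)$ for $s>1$, and we do not claim that the exponent in Theorem 4.1 is sharp.

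## Appendix A. Entropy bounds

The $\eta$-entropy of a class is the logarithm of its $\eta$-covering number. We use the following published bounds, for $\eta\le1$.

- **(E1)** [5]. The compact convex subsets of a fixed ball in $\mathbb R^d$ have Hausdorff entropy at most $C\eta^{-(d-1)/2}$. For $\Lambda\ge1$, the convex functions on a fixed interval that are bounded by $\Lambda$ and $\Lambda$-Lipschitz have sup-norm entropy at most $C(\Lambda/\eta)^{1/2}$.
- **(E2)** [20, Theorem 2.7.1]. The class $\mathcal S_s$ has sup-norm entropy at most $C\eta^{-d/s}$.
- **(E3)** [12]. The concave functions on $\Omega$ bounded by $L$ have $L_2$ entropy at most $C\eta^{-d/2}$.

Throughout this appendix, $\epsilon$ is small.

### A.1 Smooth quasi-concave functions

**Lemma A.1.** *Let $1<s\le2$. Then $\mathcal Q\cap\mathcal S_s$ can be partitioned into at most $\exp(C\epsilon^{-\nu})$ classes so that two members of a class differ by at most $C\epsilon$ on $B_{1/8}$.*

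*Proof.* Let $U$ be a $\sqrt\epsilon$-net of the sphere $\partial B_{1/4}$ with $\#U\le C\epsilon^{-(d-1)/2}$. For $f\in\mathcal Q\cap\mathcal S_s$ and $u\in U$, put $T_u(r):=\max_{|e|\le1}f(u+re)$. We claim that
$$f(z)\le\min_{u\in U}T_u(|z-u|)\le f(z)+C\epsilon\qquad(z\in B_{1/8}). \tag{7}$$

The first inequality is clear. For the second, the convex set $\{f>f(z)\}$ does not contain $z$. By separation and continuity, there is a unit vector $e$ such that $f\le f(z)$ on $H\cap B_{3/4}$, where $H=\{v:\langle v-z,e\rangle\le0\}$.

The ray from $z$ in direction $-e$ meets the sphere at distance at least $1/8$. Choose $u\in U$ within $\sqrt\epsilon$ of the meeting point. Then $u-z=-r'e+\xi$ with $r'\ge1/16$, $\xi\perp e$ and $|\xi|^2\le\epsilon$. Every point of $B(u,|z-u|)\subset B_{5/8}$ is within
$$\sqrt{r'^2+|\xi|^2}-r'\le8\epsilon$$
of $H$. Since $f$ is Lipschitz, (7) follows.

It remains to describe each $T_u$ on $[1/8,3/8]$ to accuracy $C\epsilon$. Let $h=\epsilon^{1/s}$. Convolve each function $r\mapsto f(u+re)$ with a smooth even probability kernel rescaled to $[-h,h]$. This changes it by at most $Ch^s$. The result has first derivative bounded by $C$ and second derivative bounded by $Ch^{s-2}$.

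Taking the supremum over $e$, we find that $T_u(r)+Ch^{s-2}r^2$ is within $C\epsilon$ of a convex function whose supremum norm and Lipschitz constant are at most $Ch^{s-2}$. By (E1), each $T_u$ costs entropy $C(h^{s-2}/\epsilon)^{1/2}=C\epsilon^{-1/s}$. Summing over $u\in U$ completes the proof. ∎

### A.2 Quasi-concave functions without smoothness

**Lemma A.2.** *Let $s\le1$ and let $K\ge1$ be an integer. Then $\mathcal Q$ can be partitioned into at most $\exp\{C_K\epsilon^{-\nu}\log^2(1/\epsilon)\}$ classes so that, for $g,g'$ in the same class and all $f,f'\in\mathcal S_s$,*
$$\int_{B_{1/8}}(g-g')^2\le C\epsilon^2\log(1/\epsilon)+\frac CK\big(\|g-f\|_2^2+\|g'-f'\|_2^2\big). \tag{8}$$
*Here $C$ does not depend on $K$.*

*Proof.* **Step 1: classifying convex sets.** Call a convex set $E\subset\Omega$ negligible if $|E|\le\epsilon^2$. Otherwise the semi-axes of its John ellipsoid are at least $c\epsilon^2$. Rounding this ellipsoid gives an affine map $T$, from a fixed list of $\epsilon^{-C}$ maps, with $B_1\subset TE\subset B_{3d}$.

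Given $\eta\le1$, record $T$ and a nearest element to $TE$ in a Hausdorff $(\eta/3)$-net. Negligible sets receive one common record. By (E1), the logarithm of the number of records is at most $C\eta^{-(d-1)/2}+C\log(1/\epsilon)$.

If non-negligible sets $E,E'$ have the same record, then $TE\subset TE'+B_\eta\subset(1+\eta)TE'$. That is,
$$E\subset\Lambda E',\quad\text{where $\Lambda$ is a homothety of ratio $1+\eta$ centred in }E'. \tag{9}$$

**Step 2: classifying functions.** For dyadic $J\in[\epsilon,1]$ put
$$\eta_J:=\max\{\epsilon^2/J,\ c_1J^{1/s}/K\},$$
where $c_1$ is a small constant. Classify $g$ by the records of the sets $\{g\ge t\}$ at precision $\eta_J$, for all $J$ and all $t\in J\mathbb Z\cap[-L,L]$.

Let $J_*=\epsilon^{2s/(s+1)}$. The quantity $J^{-1}\eta_J^{-(d-1)/2}$ is at most $J^{(d-3)/2}\epsilon^{-(d-1)}$ for $J\le J_*$, and at most $C_KJ^{-1-(d-1)/(2s)}$ for $J\ge J_*$. Evaluating at $J=\epsilon$ and $J=J_*$ bounds it by
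$$C_K\max\{\epsilon^{-(d+1)/2},\ \epsilon^{-(2s+d-1)/(s+1)}\}\le C_K\epsilon^{-\nu}.$$
This gives the stated number of classes.

**Step 3: comparing two members of a class.** Define
$$A_{J,t}:=\{z\in B_{1/8}:g(z)\ge t,\ g'(z)<t-J\}.$$
If $g(z)-g'(z)\ge2J$, then $z\in A_{J,t}$ for some recorded level $t$. Hence
$$\int_{B_{1/8}}(g-g')_+^2\le C\epsilon^2+C\sum_{J,t}J^2|A_{J,t}|. \tag{10}$$

Let $E'=\{g'\ge t\}$. If $E'$ is negligible, so is $\{g\ge t\}$, and $|A_{J,t}|\le\epsilon^2$. Otherwise (9) gives $A_{J,t}\subset\Lambda E'\setminus E'$, so $|A_{J,t}|\le C\eta_J$. The negligible sets and the scales with $\eta_J=\epsilon^2/J$ therefore contribute at most $C\epsilon^2\log(1/\epsilon)$ to (10).

Now suppose that $E'$ is not negligible and $\eta_J=c_1J^{1/s}/K$. Take $z\in A_{J,t}$ and $|j|\le K$. If $c_1$ is small, then $\Lambda^jz\in\Omega$, $|f'(\Lambda^jz)-f'(z)|\le J/6$, and $\Lambda^j$ has Jacobian at least $1/2$.

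For $1\le j\le K$ we have $g'(\Lambda^{-j}z)\ge t$. We also have $g'(\Lambda^jz)<t-J$, by quasi-concavity, since $z$ lies between $\Lambda^jz$ and a point of $E'$. According to whether $f'(z)\le t-J/2$ or not, either all $K$ points $\Lambda^{-j}z$ or all $K$ points $\Lambda^jz$ lie in
$$D_{J,t}:=\{g'\ge t,\ f'\le t-J/3\}\cup\{g'<t-J,\ f'\ge t-2J/3\}.$$
The sets $\Lambda^jA_{J,t}\subset\Lambda^{j+1}E'\setminus\Lambda^jE'$ are disjoint. Hence $K|A_{J,t}|\le2|D_{J,t}|$.

A point where $|g'-f'|=\delta$ lies in $D_{J,t}$ only if $J\le3\delta$, and then for at most $4\delta/J$ values of $t$. Therefore $\sum_{J,t}J^2|D_{J,t}|\le24\|g'-f'\|_2^2$. Substitute into (10) and interchange $g$ and $g'$ to obtain (8). ∎

### A.3 Proof of Proposition 2.4

For $s\ge2$, use (E2). Let $s<2$.

Partition $[-1+\epsilon^2,1-\epsilon^2]$ into $O(\log(1/\epsilon))$ intervals, each of length comparable to a small multiple of its distance from $\{\pm1\}$. Their concentric $8\sqrt d$-fold dilates then lie in $[-1,1]$ and have bounded overlap.

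For each product $P$ of $d$ such intervals, let $T_P$ be the diagonal affine map from $\Omega$ onto the dilate of $P$. Composition with $T_P$ preserves $\mathcal Q$ and $\mathcal S_s$, and $T_P^{-1}P\subset B_{1/8}$. Classify $g$ by the classes of all the functions $g\circ T_P$. This multiplies the entropy by $O(\log^d(1/\epsilon))$.

The boxes cover $\Omega$ except for a set of measure $O(\epsilon^2)$. Change variables and sum over $P$. For $s>1$, each class has $L_2$ diameter at most $C\epsilon$. For $s\le1$, bounded overlap gives (8) with $\Omega$ in place of $B_{1/8}$.

From each class choose a member whose value of $r$ is within $\epsilon$ of the infimum over the class. With $K$ a large constant, we obtain (3) with $C\epsilon\log^{1/2}(1/\epsilon)$ in place of $\epsilon$. Rescaling $\epsilon$ completes the proof. ∎

## Appendix B. Proofs regarding the separation rates

### B.1 Proof of Proposition 2.5

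Let $W'$ be an independent white noise. Then $Y_\pm:=Y\pm n^{-1/2}W'$ are independent observations of $f$ with noise level $(2/n)^{1/2}$. Let $\hat g$ maximize $2\int g'\,dY_+-\|g'\|_2^2$ over $\mathcal N$. Put $R:=\max\{r(\hat g),M\epsilon\}$, where $M$ is a large constant.

Let $\Pi$ be the orthogonal projection onto the span of $\hat g$ and the piecewise polynomials of degree less than $s$ on a grid of mesh comparable to $\epsilon^{1/s}$. Its rank $D$ is at most $C\epsilon^{-d/s}$, and $\|f-\Pi f\|_2\le C\epsilon$ for $f\in\mathcal S_s$. Reject if
$$S:=\|\Pi Y_--\hat g\|_2^2-2D/n>R^2/4.$$

Put $m=\|\Pi(f-\hat g)\|_2$. Given $Y_+$, the statistic $S$ has mean $m^2$ and variance
$$8D/n^2+8m^2/n\le C\epsilon^4+8\epsilon^2m^2.$$
By Chebyshev's inequality, with conditional probability at least $1-C/M^2$, the test accepts if $m\le R/4$ and rejects if $m\ge3R/4$.

If $f\in\mathcal S_s$ is at distance at least $M\epsilon$ from $\mathcal N$, then $\|f-\hat g\|_2\ge R$. Hence $m\ge R-C\epsilon\ge3R/4$.

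If $f\in\mathcal G$, let $g^*$ be its best approximation in $\mathcal N$, and let $W_+$ be the standardized noise in $Y_+$. With probability at least $1-e^{-n\epsilon^2}\to1$,
$$\int(g'-g^*)\,dW_+\le2\sqrt n\,\epsilon\|g'-g^*\|_2\qquad\text{for all }g'\in\mathcal N.$$
On this event, the definition of $\hat g$ gives
$$\|\hat g-f\|_2^2-\|g^*-f\|_2^2\le6\epsilon\big(\|\hat g-f\|_2+\|g^*-f\|_2\big).$$
By (3), $\|\hat g-f\|_2\le7\epsilon+r(f)/100$. Since $r(f)\le r(\hat g)+\|\hat g-f\|_2$, we get $m\le8\epsilon+r(\hat g)/99\le R/4$. ∎

### B.2 Proof of the lower bounds in Theorem 2.1

We use a standard identity. If $\Xi,\Xi'$ are independent copies of a random function, the chi-square divergence of the mixture $\mathbb E\,\mathbb P_{f+\Xi}$ from $\mathbb P_f$ satisfies
$$1+\chi^2=\mathbb E\exp\big(n\langle\Xi,\Xi'\rangle\big). \tag{11}$$
If $\chi^2\le1$, every test between the two has sum of error probabilities at least $1/2$.

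**Lemma B.1.** *Let $z\mapsto z^\pm$ be volume-preserving injections of a set $E$ onto sets $E^\pm$, all contained in $\mathcal V$. Suppose that $z=(z^++z^-)/2$ and $f(z^\pm)\ge f(z)+V$ on $E$, with $V>0$. Then every $q$ that is quasi-concave on $\mathcal V$ satisfies*
$$\int_{E\cup E^+\cup E^-}(f-q)^2\ge V^2|E|/12 .$$

*Proof.* Since $q(z)\ge\min q(z^\pm)$, we have $|f-q|\ge V/2$ at one of the three points. Integrate over $E$. ∎

**Lemma B.2.** *Let $K\ge2$ be an integer and $\delta=K^{-2}$. There are probability measures $\mu_0$ on $[0,1-\delta]$ and $\mu_1$ on $[0,1+\delta]$ with the same first $K$ moments and $\mu_1\{1+\delta\}\ge1/\cosh4$.*

*Proof.* By the extremal property of Chebyshev polynomials, a polynomial of degree at most $K$ bounded by one on $[0,1-\delta]$ is bounded at $1+\delta$ by $T_K(1+8\delta)\le\cosh4$. By Hahn–Banach, evaluation of such polynomials at $1+\delta$ is represented by a signed measure $\pi$ on $[0,1-\delta]$ of total variation at most $\cosh4$. Normalize $\pi_+$ to obtain $\mu_0$. Normalize $\pi_-$ plus a unit mass at $1+\delta$ to obtain $\mu_1$. ∎

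**Step 1: the detection bound.** Let $\varphi\in C_c^\infty((-1,1)^d)$ take both signs. Place $N\asymp h^{-d}$ functions $\varphi_j(z)=ch^s\varphi((z-z_j)/h)$ in disjoint cubes of side $2h$ in $\mathcal V$. Let $\Xi=\sum_j\omega_j\varphi_j$ with independent random signs. Then $\Xi\in\mathcal S_s$.

In each cube, $\Xi$ has a negative minimum and vanishes near the boundary. So the midpoint inequality fails there, and Lemma B.1 with translations gives $\Phi_{2,\mathcal V}(\Xi)\ge ch^s$. By (11) with $f=0$,
$$1+\chi^2=\cosh^N(n\|\varphi_1\|_2^2)\le\exp(Cn^2h^{4s+d}).$$
Taking $h=cn^{-2/(4s+d)}$ yields the lower bound $cn^{-2s/(4s+d)}$.

**Step 2: a family with curved level sets.** Let $K=\lceil\log n\rceil$ and $\delta=K^{-2}$. Write $z=(x,y)\in\mathbb R^{d-1}\times\mathbb R$ and $u=y-|x|^2$. The change of variables $(x,y)\mapsto(x,u)$ is smooth and preserves volume.

Fix $\kappa\in C_c^\infty((-1,1))$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-1/2,1/2]$. Fix a nonzero $b\in C_c^\infty((-1,1)^{d-1})$, normalized so that $\max_x\lambda_{\max}(\nabla^2b(x))=2$. Let this maximum be attained at $x_*$, in the unit direction $e$.

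Choose $M$ disjoint layers $[u_k-h,u_k+h]\subset[-1/4,1/4]$, and order $w^{-(d-1)}$ disjoint cubes $x_j+[-w,w]^{d-1}$ inside $\{|x|\le1/4\}$. Their products form $N\asymp Mw^{-(d-1)}$ cells in $\mathcal V$. Let $\psi$ be continuous and nondecreasing, with $\psi(0)=0$ and slope $A$ on each layer. For $\theta\in[0,2]^N$ define
$$f_\theta(z):=\psi(u)+Aw^2\sum_{j,k}\theta_{jk}\,b\Big(\frac{x-x_j}w\Big)\kappa\Big(\frac{u-u_k}h\Big).$$
We use three choices of parameters, with $c_2$ a small constant.

| Case | $A$ | $w^2$ | $M$ | $\psi$ |
|---|---|---|---|---|
| (a) $s\ge2$ | $h^{s-2}$ | $h^2$ | $\asymp h^{-1}$ | linear |
| (b) $1\le s\le2$ | $1$ | $c_2\delta h^s$ | $\asymp h^{-1}$ | linear |
| (c) $s<1$ | $h^{s-1}$ | $c_2\delta h$ | $\asymp h^{-s}$ | constant between layers, which are spaced $h^s$ apart |

In each case $h$ is determined by
$$nA^2w^{d+3}h=1, \tag{12}$$
and $w^2\le c_2\delta h$ for large $n$.

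The bumps have disjoint supports and Hölder norms at most $CAw^2/\min(w,h)^s\le C$. The function $\psi$ also has bounded Hölder norm. In case (c), this is because its increment over an interval of length $t$ is at most $At\le t^s$ for $t\le h$, and at most $C(h^s+t)$ for $t\ge h$.

By (12), each bump has squared $L_2$ norm at most $C/n$. After multiplying by a small constant, which we suppress, we may assume that $f_\theta\in\mathcal S_s$ and that each bump has norm $\lambda n^{-1/2}$ with $\lambda\le1$.

**Step 3: $f_\theta$ is quasi-concave if all $\theta_{jk}\le1-\delta$.** Put $P_k(x)=w^2\sum_j\theta_{jk}b((x-x_j)/w)$. Then
$$|P_k|\le Cw^2,\qquad|\nabla P_k|\le Cw,\qquad -CI\preceq\nabla^2P_k\preceq2(1-\delta)I .$$
In a layer, $\partial_uf_\theta=A\{1+O(w^2/h)\}>0$. So every nontrivial upper level set has the form $\{y\ge|x|^2+U(x)\}$, where either $U$ is constant or
$$U+\kappa\big((U-u_k)/h\big)P_k(x)=\text{const}.$$
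Implicit differentiation gives $|\nabla U|\le Cw$, and then $\nabla^2U=-\kappa\nabla^2P_k+O(w^2/h)$. Thus
$$\nabla^2(|x|^2+U)\succeq(2\delta-Cc_2\delta)I\succeq0$$
if $c_2$ is small.

**Step 4: cells with $\theta_{jk}=1+\delta$.** Where $|u-u_k|\le h/2$ in such a cell,
$$f_\theta=\text{const}+A\{y-\Gamma(x)\},\qquad\Gamma(x)=|x|^2-(1+\delta)w^2b\big((x-x_j)/w\big).$$
With $r=c\delta w$, we have $\partial_e^2\Gamma\le-\delta$ on the ball of radius $2r$ about $x_j+wx_*$.

Let $E=\{|x-x_j-wx_*|\le r,\ |u-u_k|\le h/4\}$ and $z^\pm=z\pm r(e,\partial_e\Gamma(x))$. These maps are volume-preserving injections, and they change $u$ by at most $Cw^2\le h/4$. Taylor's formula gives $f_\theta(z^\pm)\ge f_\theta(z)+A\delta r^2/2$.

By Lemma B.1 and (12), the cell contributes at least $c\delta^{d+5}/n$ to $\Phi_{2,\mathcal V}^2(f_\theta)$.

**Step 5: conclusion.** Draw the $\theta_{jk}$ independently from $\mu_0$, or independently from $\mu_1$. In the first case $f_\theta\in\mathcal Q\cap\mathcal S_s$. In the second, with probability tending to one, at least $cN$ coefficients equal $1+\delta$, so that
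$$\Phi_{2,\mathcal V}^2(f_\theta)\ge c\delta^{d+5}N/n.$$

The experiment reduces to $N$ independent normal observations with means $\lambda\theta_{jk}$ and unit variance. Expanding their mixture densities in Hermite polynomials bounds the total variation distance between the two mixtures by
$$N\Big(\sum_{i>K}4^i/i!\Big)^{1/2}.$$
This tends to zero, because $N\le n$ and $K\ge\log n$.

Up to logarithms, the separation rate is therefore at least $(N/n)^{1/2}\asymp(Mh)^{1/2}Aw^2$. By (12), this quantity is:

- in case (a), $\approx h^s\approx n^{-s/(2s+d)}$;
- in case (b), $\approx h^s\approx n^{-2s/((d+3)s+2)}$;
- in case (c), $\approx h^{(s+1)/2}\approx n^{-(s+1)/(4s+d+1)}$.

For $s<1$ we may also use case (b) with smoothness one, which gives $n^{-2/(d+5)}$. Together with Step 1, this proves all the lower bounds. ∎

### B.3 Proof of Corollary 2.3

The upper bound follows from (E3) and Proposition 2.5. Step 1 above gives the lower bound $cn^{-2s/(4s+d)}$.

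For the other lower bound, normalize $b$ as in Step 2, but in $d$ variables. Use a small multiple of
$$-|z|^2+h^2\sum_j\theta_jb\big((z-z_j)/h\big),\qquad nh^{d+4}=1,$$
with $N\asymp h^{-d}$ disjoint bumps. This function is concave if all $\theta_j\le1-\delta$.

If $\theta_j=1+\delta$, its second difference with step $r=c\delta h$ in direction $e$ is at least $\delta r^2$ on a ball of radius $r$. Any concave function then differs from it by at least $\delta r^2/4$ at one of the three points. Integrating and repeating Step 5 gives a lower bound $\approx h^2=n^{-2/(d+4)}$. ∎

## Appendix C. Proofs for the local midpoint test

### C.1 Proof of Lemma 3.1

Constants in this proof depend only on $d$. Lowering $g_i$ and $\ell_i$ by the same constant, for $i=1$ or $2$, preserves (5) and (6). So does subtracting a common constant from all six functions. We may therefore assume that $\ell_i(v)=\langle p_i,v\rangle$ for $i=1,2$.

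By (6) for $g_0$, it suffices to find a parallelepiped $A\subset B_1$, centred at the origin, with
$$|A|\ge c\qquad\text{and}\qquad\int_Ag_0\ge-C. \tag{13}$$

**Step 1: pointwise bounds.** Drop the index $i\in\{1,2\}$. Rotate so that $\ell(v)=av_d$ with $a=|p|$. Put $\sigma=(1+a)^{1/3}$ and $c_0=1/(8\sqrt d)$.

For $v\in B_{3/4}$, consider the $2^d$ boxes with a vertex at $v$ and side lengths $c_0,\dots,c_0,c_0\sigma^{-2}$, one in each orthant. By (6), each contains a point where
$$g\ge\ell(v)-a\sigma^{-2}-c_0^{-d/2}\sigma\ge\ell(v)-C'\sigma .$$
The convex hull of these points contains $v$. Hence $g\ge\ell-C'\sigma$ on $B_{3/4}$.

Now let $v\in B_{1/2}$ and $K\ge1$, and suppose that $\lambda:=K\sigma/a\le c_0$. Suppose also that $g(v)\ge\ell(v)+K\sigma$. By the lower bound and quasi-concavity, $g\ge\ell(v)+(K-C')\sigma$ on the pyramid with apex $v$ and base $v+[-c_0,c_0]^{d-1}\times\{\lambda\}$.

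This pyramid contains the box $v+[-c_0/4,c_0/4]^{d-1}\times[\lambda/4,\lambda/2]$, on which $\ell\le\ell(v)+K\sigma/2$. Thus (6) gives
$$(K/2-C')\sigma\le C\lambda^{-1/2}\le C\sigma,$$
which is false when $K$ is a large constant. For this $K$, the condition $\lambda\le c_0$ holds whenever $a$ is large.

Consequently there are constants $C_1$ and $K_1\ge1$ with the following properties. Put $\sigma_i=C_1(1+|p_i|)^{1/3}$, and call $i$ *steep* if $|p_i|\ge K_1$. On $B_{1/2}$ we always have $g_i\ge\ell_i-\sigma_i$. If $i$ is steep, then
$$|g_i-\ell_i|\le\sigma_i\le|p_i|/1000\qquad\text{on }B_{1/2}. \tag{14}$$
For steep $i$, write $e_i=p_i/|p_i|$.

**Step 2: a small slope, or slopes at a wide angle.** Suppose that some index is not steep, or that $\langle p_1,p_2\rangle\le0$. There is a vector $w$ with $|w|\le1/4$ such that $\langle e_1,w\rangle\ge1/6$ if $1$ is steep, and $\langle e_2,-w\rangle\ge1/6$ if $2$ is steep. When both are steep, take $w=(e_1-e_2)/(4|e_1-e_2|)$.

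For $|v|\le1/8$, Step 1 gives $g_1(v+w)\ge-C$ and $g_2(v-w)\ge-C$. By (5), $g_0\ge-C$ on $B_{1/8}$, and (13) follows.

**Step 3: integration over levels.** Now let both indices be steep, with $\langle p_1,p_2\rangle>0$. Choose coordinates $v=(x,y)$ with the $y$-axis along $e_1+e_2$. Then
$$\ell_i=a_i(y-\langle\beta_i,x\rangle),\qquad|\beta_i|\le1,\qquad a_i\ge|p_i|/\sqrt2.$$
In particular $\sigma_i/a_i\le1/500$ and $\sigma_i^2/a_i\le C$. Assume $a_1\le a_2$, and define
$$\frac2{\bar a}=\frac1{a_1}+\frac1{a_2},\qquad\mu_i=\frac{\bar a}{2a_i},\qquad\bar\sigma=\mu_1\sigma_1+\mu_2\sigma_2,\qquad\bar\ell=\bar a\Big(y-\Big\langle\frac{\beta_1+\beta_2}2,x\Big\rangle\Big).$$
Then $\mu_1+\mu_2=1$, $a_1\le\bar a\le2a_1$, and $\bar\sigma/\bar a\le1/500$. Jensen's inequality gives $\bar\sigma^2/\bar a\le C$. Moreover,
$$\bar\ell\big(x,(y_1+y_2)/2\big)=\mu_1\ell_1(x,y_1)+\mu_2\ell_2(x,y_2). \tag{15}$$

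Let $\Delta=a_1/20$, and let $X$ be a centred cube inscribed in $\{|x|\le1/20\}$. Fix $x\in X$ and put
$$I_i=\{y:|\ell_i|\le\Delta+2\sigma_i\},\qquad\bar I=\{y:|\bar\ell|\le\Delta+2\bar\sigma\}=\tfrac12(I_1+I_2).$$
All points used below have $|y|\le1/4$, so (14) applies to them.

Let $\bar g=\min\{g_0,\bar\ell+\bar\sigma\}$. By (5), (14) and (15),
$$\bar g\big(x,(y_1+y_2)/2\big)\ge\min\{g_1(x,y_1),g_2(x,y_2)\}. \tag{16}$$
Given $y\in\bar I$, choose $y_i$ with $\ell_i(x,y_i)-\sigma_i=\bar\ell(x,y)-\bar\sigma$. By (15), their midpoint is $y$. Thus (16) shows that $|\bar g-\bar\ell|\le\bar\sigma$ on $\bar I$.

For $|t|\le\Delta$, the sets $\{y\in I_i:g_i>t\}$ are intervals containing the right endpoint of $I_i$. By (16), their Minkowski average lies in $\{y\in\bar I:\bar g>t\}$. Compare lengths and integrate over $t\in[-\Delta,\Delta]$. With $\chi(t)=\max\{-\Delta,\min(t,\Delta)\}$, and using $|\bar I|=(|I_1|+|I_2|)/2$, we obtain
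$$\int_{\bar I}\chi(\bar g)\,dy\ge\frac12\sum_{i=1}^2\int_{I_i}\chi(g_i)\,dy. \tag{17}$$

**Step 4: linearization.** The function
$$\chi(g_i)-\chi(\ell_i)-(g_i-\ell_i)1\{|\ell_i|\le\Delta\}$$
is bounded by $2\sigma_i$. It vanishes unless $\big||\ell_i|-\Delta\big|\le\sigma_i$, which is a set of length at most $4\sigma_i/a_i$. Also $\int_{I_i}\chi(\ell_i)\,dy=0$ by symmetry. Hence
$$\Big|\int_{I_i}\chi(g_i)\,dy-\int_{|\ell_i|\le\Delta}(g_i-\ell_i)\,dy\Big|\le8\sigma_i^2/a_i\le C.$$
The same bound holds for $\bar g$, $\bar\ell$ and $\bar I$.

The sets $A_i=\{x\in X,\ |\ell_i|\le\Delta\}$ and $A=\{x\in X,\ |\bar\ell|\le\Delta\}$ are centred parallelepipeds in $B_1$. Integrating (17) over $X$ and using (6), we get
$$\int_Ag_0\ge\int_A(\bar g-\bar\ell)\ge\frac12\sum_{i=1}^2\int_{A_i}(g_i-\ell_i)-C\ge-C.$$
Since $|A|=2|X|\Delta/\bar a\ge|X|/20$, this proves (13). ∎

### C.2 Proof of Theorem 3.2

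A union bound gives $\mathbb P_f(\mathcal E)\ge1-\alpha$ for the event in Remark 3.4. We work on $\mathcal E$, with $\|f\|_\infty\le n$ and $n\ge n_0(d)$. We claim that if $\ell$ fits at $(z,h)$ with $h\ge1/n$, then
$$\Big|\int_A(f-\ell)\Big|\le5\tau|A|^{1/2}\qquad\text{for every parallelepiped }A\subset B(z,h). \tag{18}$$

If $|A|\le n^{-3}$, this follows from $|f-\ell|\le2n$ and $\tau\ge n^{-1/2}$. Otherwise, round the vertices of $A$ to $G_n$. Their convex hull $A'\in\mathcal A_n$ lies in $B(z,2h)$ and satisfies $|A\triangle A'|\le Cn^{-4}$. The integral is then at most $3\tau(2|A|)^{1/2}+Cn^{-3}$, which proves (18).

**Size.** Let $f$ be quasi-concave, and take fits at $z_1$, $z_2$ and $z_0=(z_1+z_2)/2$. By (18), Lemma 3.1 applies to
$$g_i(v)=h^{d/2}f(z_i+hv)/(5\tau)$$
and the correspondingly rescaled fits. Hence $T_n\le5C_*$.

**Power.** Let $f\in\mathcal S_s$ with $s\le2$, and write $\rho=\rho_n(s)$. Let $h$ be the largest dyadic number with $h^{s+d/2}\le c\tau$. For large $n$ it lies in $[1/n,1/4]$, and both $h^s$ and $\tau h^{-d/2}$ are of order $\rho$.

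The Taylor polynomial of $f$ at $z$, of degree $\lceil s\rceil-1$, is within $Ch^s$ of $f$ on $B(z,2h)$. It therefore fits if $c$ is small, so $\hat f_h$ is defined throughout $\mathcal V$. Applying (18) to a cube centred at $z$ gives $|\hat f_h(z)-f(z)|\le C\rho$.

If the test accepts, it follows that
$$f\big((z_1+z_2)/2\big)\ge\min\{f(z_1),f(z_2)\}-C\rho .$$
This holds first on the grid, and then throughout $\mathcal V$ by Hölder continuity. By induction, (2) holds on $\mathcal V$ with error $Ck\rho$ when all weights are multiples of $2^{-k}$. Taking $k=\lceil4\log_2n\rceil$ and using continuity again, (2) holds for all weights with error $C\rho\log n$.

The function
$$q(z):=\sup\big\{t:z\in\operatorname{conv}(\mathcal V\cap\{f\ge t\})\big\}$$
is quasi-concave on $\mathcal V$. By Carathéodory's theorem, $f\le q\le f+C\rho\log n$. Thus, on $\mathcal E$, acceptance implies $\Phi_{\infty,\mathcal V}(f)\le C\rho\log n$.

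**Optimality.** Choose one of the functions $\varphi_j$ from Step 1 of Appendix B.2 uniformly at random. Each satisfies $\Phi_{\infty,\mathcal V}(\varphi_j)\ge ch^s$. By (11), $\chi^2\le N^{-1}\exp(Cnh^{2s+d})$. This tends to zero for $h=c(\log n/n)^{1/(2s+d)}$ with $c$ small. ∎

## Appendix D. Proof of Theorem 4.1

Write $z=(x,x',y)\in\mathbb R\times\mathbb R^{d-2}\times\mathbb R$ and $u=y-|x'|^2$.

**Step 1: a planar family.** Choose a nonnegative $\beta\in C_c^\infty((-1,2))$ that is nondecreasing on $(-\infty,1]$, with $\beta(0)\beta'(0)>0$. Scale it so that $b:=(\beta^2)'$ satisfies $|b|\le1/2$. Then $b(v)+v^2$ is positive everywhere, so we can fix $\eta\in(0,1)$ with $b(v)+v^2\ge2\eta$ for all $v$.

Put $a(v)=\beta(v)(1+3v^2)^{1/2}$. For a small constant $\lambda>0$, define
$$F(x,v)=v^3+v+\tfrac12\lambda^2x^2(\eta-v^2),$$
$$G(x,v,\zeta)=F(x,v)+\lambda\zeta x\,a(v)+\tfrac12\lambda^2(\zeta^2-1)x^2\,b(v),$$
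where $|x|\le1$, $v\in\mathbb R$ and $|\zeta|\le2^d$.

For small $\lambda$ we have $G_v\ge(1+3v^2)/2$. So each equation $G=t$ defines a smooth function $v=V(x,\zeta)$. Implicit differentiation gives
$$G_vV_{xx}=\partial_v\big(G_x^2/G_v\big)-G_{xx}. \tag{19}$$

For $|v|\le3$,
$$\partial_v(G_x^2/G_v)=\lambda^2\zeta^2b+O(\lambda^3),\qquad G_{xx}=\lambda^2\{\eta-v^2+(\zeta^2-1)b\}.$$
The right side of (19) is then $\lambda^2(b+v^2-\eta)+O(\lambda^3)\ge\lambda^2\eta/2$.

For $|v|>3$ we have $G=F$, and the right side of (19) is $\lambda^2(v^2-\eta)+O(\lambda^4|v|)\ge0$.

Fix such a $\lambda$. Where $|V|\le3$, we have $V_{xx}\ge c$, and the first and second derivatives of $V$ are bounded uniformly in $t$. Where $|V|>3$, we have $V_{xx}\ge0$, and $V$ is locally independent of $\zeta$.

**Step 2: a quasi-concave random field.** Choose $\varphi\in C_c^\infty((-1,1)^{d-2})$ with $\sum_{j\in\mathbb Z^{d-2}}\varphi^2(\cdot-j)=1$. Let $h$ be small and $w=(Kh)^{1/2}$, where $K$ is a large constant. With independent random signs $\omega_j$, define
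$$\zeta(x')=\sum_j\omega_j\varphi(x'/w-j),\qquad g(z)=h^3G\big(x,u/h,\zeta(x')\big).$$

Each upper level set of $g$ is the intersection of $\Omega$ with the epigraph of a function
$$H(x,x')=|x'|^2+hV(x,\zeta(x')).$$
Where $|V|>3$, the Hessian of $H$ is block diagonal and nonnegative definite. Where $|V|\le3$,
$$H_{xx}\ge ch,\qquad|\nabla_{x'}H_x|^2\le Ch^2/w^2=Ch/K,\qquad\nabla_{x'}^2H\succeq(2-C/K)I .$$
For large $K$, the Hessian is again nonnegative definite. Hence $g$ is quasi-concave for every choice of signs.

Since $\mathbb E\zeta(x')=0$ and $\mathbb E\zeta^2(x')=1$, the mean of $g$ is the polynomial
$$f(z):=h^3F(x,u/h)=u^3+h^2u+\tfrac12\lambda^2hx^2(\eta h^2-u^2).$$
It has degree six and bounded coefficients. The difference $\Xi=g-f$ is supported in $\{|u|\le2h\}$, is bounded by $Ch^3$, and has bounded derivatives up to order three. After multiplying $f$ and $g$ by a small constant, we have $f\in\mathcal S_s$ and $g\in\mathcal Q\cap\mathcal S_3$.

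**Step 3: distance from the null.** Let
$$E=\{|x|\le1/16,\ |x'|\le1/4,\ u^2\le\eta h^2/2\},$$
and let $z^\pm$ shift $x$ by $\pm1/4$. Then $f(z^\pm)\ge f(z)+ch^3$ on $E$, and $|E|\ge ch$. Lemma B.1 gives $\Phi_{2,\mathcal V}(f)\ge ch^{7/2}$.

**Step 4: indistinguishability.** Let $\Xi'$ be an independent copy of $\Xi$. Write $\langle\Xi,\Xi'\rangle=\sum_kZ_k$, where $Z_k$ is the integral of $\Xi\Xi'$ over $\{x'/w\in k+[0,1)^{d-2}\}\cap\Omega$.

There are $O(w^{-(d-2)})$ nonzero terms. Each has mean zero and satisfies $|Z_k|\le Ch^7w^{d-2}$. The variable $Z_k$ depends only on signs indexed by $k+\{0,1\}^{d-2}$. Terms whose indices are congruent modulo two in every coordinate are therefore independent.

Apply Hölder's inequality over the $2^{d-2}$ residue classes, and Hoeffding's lemma within each class. By (11),
$$1+\chi^2\le\exp\big(Cn^2h^{14}w^{d-2}\big)\le\exp\big(Cn^2h^{(d+26)/2}\big).$$
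For $h=cn^{-4/(d+26)}$ with $c$ small, $\chi^2\le1$. Step 3 then gives the stated separation, with $f_n=f$.

The last assertion of the theorem follows because $14/(d+26)<s/(2s+d)$ exactly when $s>14d/(d-2)$. ∎
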